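\documentclass{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,booktabs}
\usepackage[ruled,lined]{algorithm2e}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\e}{\varepsilon}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\KL}{KL}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Bilateral Trade: Tight Regret for Every Density Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In repeated bilateral trade, a learner posts prices to i.i.d.\ seller/buyer pairs and sees only their reactions. When the valuations are independent and have density at most $M$, the known bounds on the minimax regret after $T$ rounds are $\Omega(T^{2/3})$ and $O(M^{1/3}T^{2/3})$. We show that the true dependence on $M$ is logarithmic, and we determine the minimax regret up to absolute constants:
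\begin{itemize}
\item $\Theta\bigl(\min\{T,\;T^{2/3}\log^{1/3}M\}\bigr)$ for independent valuations and realistic (two-bit) feedback, for all $T$ and all $M\ge2$.
\item $\Theta\bigl(\min\{T,\;T^{3/4}+T^{2/3}\log^{1/3}M\}\bigr)$ for correlated valuations and weak budget balance, with one or two bits of feedback, for all $T$ and all $M\ge9$.
\end{itemize}
The first rate is attained by an algorithm that knows neither $M$ nor $T$ and assumes nothing about the buyer's distribution. The same algorithm has sublinear regret whenever the seller's distribution has no atoms.
\end{abstract}

\section{Introduction}

A seller owns a good that a buyer may want, and each of them has a private valuation for it. An intermediary who respects their incentives and offers no subsidy cannot always make the efficient trades happen \cite{MS83}. A simple compromise is to post a price and let the agents trade if both accept. Cesa-Bianchi, Cesari, Colomboni, Fusco, and Leonardi \cite{source} asked how well this price can be learned from $T$ interactions, measuring the loss in gain from trade against the best fixed price.

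Their central positive result concerns \emph{realistic feedback}, in which the learner sees only who accepts. If the two valuations are independent and have density at most $M$, their Scouting Bandits algorithm has regret $O(MT^{2/3})$, or $O(M^{1/3}T^{2/3})$ when $M$ is known. They also prove an $\Omega(T^{2/3})$ lower bound for constant $M$, and an $\Omega(T)$ lower bound when the density assumption is dropped.

These results describe the two ends of a scale. The upper bound says nothing once $M\ge T$, while the linear lower bound uses point masses. We determine the regret along the whole scale. Learning remains possible until $M$ is exponential in $T$.

\subsection{Overview of the Results}

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
Setting & Known lower bound & Upper bound in \cite{source} & Tight rate\\
\midrule
Independent, one price & $T^{2/3}$ \cite{source} & $M^{1/3}T^{2/3}$ & $T^{2/3}\log^{1/3}M$ (Thms \ref{t:upper}, \ref{t:lower})\\
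Correlated, two prices & $T^{3/4}$ \cite{smooth} & $(M+\log T)\,T^{3/4}$ & $T^{3/4}+T^{2/3}\log^{1/3}M$ (Thm \ref{t:wbb})\\
\bottomrule
\end{tabular}
\caption{Minimax regret with density at most $M$, up to absolute constants. All rates are capped at $T$.}
\label{tab}
\end{table}

Table~\ref{tab} summarizes the rates. More precisely, we give:
\begin{itemize}
\item An algorithm, Scouting Medians, whose regret for \emph{any} pair of independent valuations is bounded in terms of the concentration function of the seller (Theorem~\ref{t:upper}). The bound is $O(T^{2/3}\log^{1/3}M)$ under a bounded density, $\widetilde O(T^{2/3})$ for every H\"older continuous distribution function, and $o(T)$ for every atomless distribution (Corollary~\ref{c:upper}).
\item A matching lower bound for all $M\ge2$ and all $T$, valid even if two prices may be posted (Theorem~\ref{t:lower}). Its extreme cases recover, up to constants, the $T^{2/3}$ and linear lower bounds of \cite[Theorems 4 and 6]{source}.
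\item The tight rate for correlated valuations under weak budget balance (Theorem~\ref{t:wbb}). Here the density bound has no effect on the rate as long as $\log M\le T^{1/4}$.
\end{itemize}

\subsection{Technical Challenges}

\paragraph{Independent valuations.}
The expected gain from trade can increase only where the seller has mass. A grid of $1/\delta$ quantiles of the seller therefore contains a $\delta$-optimal price, however large $M$ is. Finding all these quantiles first would take order $\delta^{-3}\log M$ rounds and lead to a $T^{3/4}$ rate. Instead, we grow a tree of intervals, always splitting the most promising one near its median. The search inside an interval may post bad prices, since the buyer may have much mass there. However, these masses sum to at most one at each depth. Two more ideas give the exact rate without knowledge of $M$. We work more accurately than the natural scale near the root, where this is cheap, so that errors are summable and no union bound is needed. We also stop each search by a test whose tolerance \emph{grows} with the time already spent.

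\paragraph{Correlated valuations.}
With one bit of feedback, the seller's distribution function cannot be sampled. We replace it by a local monotone function that can be sampled with two nearby prices. The search then has small regret per round, and only the evaluation of candidate prices is expensive.

\paragraph{Lower bound.}
We hide many pairs of seller and buyer spikes in a region where the gain from trade is flat. The two spikes of a pair cancel each other, except in one pair. To inspect a pair, the learner must first locate it, and this requires order $\log M$ bits.

\subsection{Further Related Work}

For two prices, the exponent $3/4$ was shown to be optimal in \cite{smooth}, which also gives an $\widetilde O(T^{3/4})$ upper bound against adversaries of fixed smoothness. Bachoc, Cesari, and Colomboni \cite{BCC26} obtain $\widetilde O(T^{2/3})$ regret for fairness-aware objectives, with polynomial dependence on the density bound. A different line of work removes the density assumption by allowing subsidies in individual rounds. Under this global budget balance, introduced in \cite{BCCF24}, the rates are $\widetilde\Theta(T^{2/3})$ for independent valuations and $\widetilde\Theta(T^{3/4})$ for correlated ones \cite{BCCF24,CJLZ25}. Our algorithms never subsidize a trade. Also in a model with subsidies, Ma, Song, and Tong \cite{MST26} grow trees of price intervals guided by an upper bound on the gain from trade. Castiglioni, Lunghi, and Marchesi \cite{CLM26} learn trade probabilities on fine grids from one-bit feedback and derive $\widetilde O(T^{3/4})$ regret for Lipschitz objectives in small markets.

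Several of our tools are borrowed. The scouting phase and the decomposition of the gain from trade come from \cite{source}. The search routine is a form of the probabilistic bisection of Horstein \cite{H63} and Burnashev and Zigangirov \cite{BZ74}; see \cite{KK07,GP23} for noisy binary search with monotone probabilities. Expanding the leaf with the best upper bound is the principle of optimistic optimization \cite{BMSS11,M11}. Hiding one bump in a flat reward goes back to \cite{KL03}, and Okoroafor, Gupta, Kleinberg, and Goh \cite{OGKG23} hide many independent locations to prove a lower bound for estimating a distribution function.

\section{The Learning Protocol}

The pairs $(S_t,B_t)\in[0,1]^2$ are i.i.d.\ copies of a pair $(S,B)$. In round $t$ the learner posts a price $P_t$ and earns, without seeing it, the gain from trade $(B_t-S_t)\I\{S_t\le P_t\le B_t\}$. We write
\[
F(p):=\P[S\le p],\qquad G(p):=\P[p\le B],\qquad g(p):=\E\bigl[(B-S)\I\{S\le p\le B\}\bigr].
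\]
The function $g$ attains its maximum $g^\star$ at some $p^\star$ \cite[Appendix B]{source}. With $\Gamma(p):=g^\star-g(p)$, the regret is $R_T:=\E\sum_{t\le T}\Gamma(P_t)$. The minimax regret $R_T^\star$ is the infimum over learners of the supremum of $R_T$ over a class of distributions.

\subsection{Feedback}
Under \emph{realistic feedback} the learner observes $\I\{S_t\le P_t\}$ and $\I\{P_t\le B_t\}$. Under \emph{weak budget balance} it may post a price $p$ to the seller and a price $q\ge p$ to the buyer. The expected reward is then
\[
g(p,q):=\E\bigl[(B-q+p-S)\I\{S\le p,\ q\le B\}\bigr]\le g(p),
\]
and the round contributes $g^\star-g(p,q)$ to the regret. In this case the learner observes either the two bits $\I\{S_t\le p\}$ and $\I\{q\le B_t\}$, or only their product (\emph{one-bit feedback}).

\subsection{Environment}
As in \cite{source}, (iv) means that $S$ and $B$ are independent, and (bd) means that $(S,B)$ has a density bounded by $M$. Under (bd) both marginal densities are also bounded by $M$.

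We write $x\lesssim y$ if $x\le cy$ for an absolute constant $c$, and $x\asymp y$ if $x\lesssim y\lesssim x$. Logarithms are natural, and $\log^+:=\max\{\log,0\}$. An interval $I=[a,b]$ has length $|I|$ and mass
\[
\nu(I):=F(b)-F(a)+G(a)-G(b).
\]
The mass is additive under subdivision, and $\nu([0,1])\le2$.

\section{The Variation and Search Lemmas}
\label{s:lemmas}

We first recall the Decomposition lemma \cite[Lemma 1]{source}. If $U$ is uniform on $[0,1]$ and independent of $(S,B)$, then
\begin{equation}\label{e:dec1}
g(p)=\P[S\le p\le U\le B]+\P[S\le U\le p\le B].
\end{equation}
Under (iv) this becomes
\begin{equation}\label{e:dec2}
g(p)=F(p)A_B(p)+G(p)A_S(p),\qquad A_B(p):=\int_p^1G,\quad A_S(p):=\int_0^pF.
\end{equation}
The next two lemmas are proved in Appendix~\ref{a:lemmas}. The first replaces the Lipschitz property of $g$.

\begin{lemma}[Variation lemma]\label{l:var}
If $x\le y$, then $G(y)-G(x)\le g(y)-g(x)\le F(y)-F(x)$.
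\end{lemma}

The second finds an approximate zero of a monotone function $\varphi$. A \emph{query} at $p$ returns a value in $[-1,1]$ whose conditional mean, given the past, is $\varphi(p)$.

\begin{algorithm}[ht]
\caption{Search$(\varphi,m,\eta)$ on an interval $I=[a,b]$ with $a<b$}
let $f_1\equiv1$ on $I$\;
\For{$t=1,\dots,m$}{
let $X_t$ be the median of the measure $f_t(x)\dif x$\;
query $\varphi$ at $X_t$ and receive $Y_t$\;
let $f_{t+1}(x)\gets f_t(x)\bigl(1+\eta Y_t\sgn(X_t-x)\bigr)$\;
}
return the $\lceil m/2\rceil$-th smallest of $X_1,\dots,X_m$\;
\end{algorithm}

\begin{lemma}[Search lemma]\label{l:search}
Let $\varphi$ be nondecreasing on $I=[a,b]$ with $\varphi(a)\le0\le\varphi(b)$. Suppose that $\varphi(y)-\varphi(x)\le\kappa$ whenever $0\le y-x\le w$. For $\eta\in(0,1/2]$, the output $P$ of Search$(\varphi,m,\eta)$ lies in $(a,b)$ and satisfies
\[
|\varphi(P)|\le4\kappa+2\eta+\frac{2\log^+(|I|/w)}{\eta m}+\Xi,
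\]
where $\E\,\Xi=0$ and $\P[\Xi>z]\le e^{-mz^2/8}$ for all $z>0$.
\end{lemma}

\section{Realistic Feedback with Independent Valuations}

\subsection{Scouting Medians}

Let $\Delta_h:=2^{-h}$ and $D:=\lfloor\frac13\log_2T\rfloor$, so that $T^{-1/3}\le\Delta_D<2T^{-1/3}$. The algorithm grows a tree whose nodes $v$ carry intervals $I_v$. The root has depth $0$ and carries $[0,1]$. A node of depth $h<D$ has two children, obtained by cutting its interval. A node of depth $h\ge D$ has one child, with the same interval.

\paragraph{Splitting an interval.}
Let $H(p):=(F(p)+p)/2$. For $I=[a,b]$, define
\[
\mu(I):=H(b)-H(a)\ge\frac{|I|}2,\qquad \varphi_I(p):=H(p)-\frac{H(a)+H(b)}2.
\]
Cutting $I$ at $p$ gives two intervals of sizes $\mu(I)/2\pm\varphi_I(p)$. A query to $\varphi_I$ at $p$ takes three rounds: post $p$, $a$, and $b$, and substitute the three answers of the sellers for $F(p)$, $F(a)$, and $F(b)$.

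\begin{algorithm}[ht]
\caption{Split$(I,h)$, for $h<D$}
\For{$d=\Delta_D,2\Delta_D,4\Delta_D,\dots,\Delta_h$}{
let $\e\gets\sqrt{d\Delta_h}$ and $m\gets\lceil Td^{3/2}\Delta_h^{-1/2}\rceil$\;
let $P\gets$ Search$(\varphi_I,m,\e/2)$\;
query $\varphi_I$ at $P$ another $m$ times and let $\bar Y$ be the average\;
\lIf{$|\bar Y|\le80\e$ or $d=\Delta_h$}{return $P$}
}
\end{algorithm}

\paragraph{Evaluating a node.}
The scouting phase provides estimates $\hat A_B$ and $\hat A_S$. After it, posting $p$ yields the observation
\[
Z(p):=\I\{S_t\le p\}\hat A_B(p)+\I\{p\le B_t\}\hat A_S(p)\in[0,2].
\]
Let $v$ have depth $h\ge1$ and interval $[a,b]$. If $h<D$, a \emph{sample} of $v$ takes two rounds, in which we post $a$ and then $b$. Its value is $Z(a)$, plus the seller's bit at $b$, minus the seller's bit at $a$. If $h\ge D$, a sample takes one round and its value is $Z(a)$. Set
\[
n_h:=\bigl\lceil\sqrt{T/\Delta_h}\,\bigr\rceil\quad(h<D),\qquad n_h:=\Delta_h^{-2}\quad(h\ge D).
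\]
In both cases $n_h\ge\Delta_h^{-2}$. The \emph{index} $\ind(v)$ is $\Delta_h$ plus the average of $n_h$ samples of $v$.

\begin{algorithm}[ht]
\caption{Scouting Medians (SM)}
\textbf{input:} horizon $T$\;
post independent uniform prices $U_t$ for $T_0:=\lceil T^{2/3}\rceil$ rounds\tcp*{scouting phase}
let $\hat A_B(p)\gets\frac1{T_0}\sum_t\I\{p\le U_t\le B_t\}$ and $\hat A_S(p)\gets\frac1{T_0}\sum_t\I\{S_t\le U_t\le p\}$\;
start from the root, with index $+\infty$\;
\While(\tcp*[f]{tree phase}){rounds remain}{
select a leaf $v$ of largest index, and let $h$ be its depth\;
\eIf{$h<D$}{create the two children of $v$ by cutting $I_v$ at Split$(I_v,h)$\;}{create the only child of $v$\;}
compute the index of each new child\;
}
\end{algorithm}

The guarantee is stated in terms of the seller's concentration function
\[
Q(w):=\sup_{x\in\mathbb R}\P[x<S\le x+w].
\]

\begin{theorem}\label{t:upper}
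Under realistic feedback and (iv), for every horizon $T$ and every $w>0$,
\[
R_T(\mathrm{SM})\lesssim T\,Q(w)+T^{2/3}\log^{1/3}\Bigl(e+\frac{Q(w)}w\Bigr).
\]
\end{theorem}

We fix $w$ and set up the analysis. Let $M_w:=e+Q(w)/w$ and $L:=\log(2M_w)\ge1$. Let $\delta$ be the smallest integer power of $2$ with
\[
\delta\ge Q(w)\qquad\text{and}\qquad\delta^3T\ge L.
\]
It suffices to prove $R_T\lesssim\delta T$. This is trivial if $\delta\ge1$, so assume $\delta=\Delta_{h^\star}$ with $1\le h^\star\le D$.

Put $w':=\delta/(2M_w)$. Then $Q(w')\le\delta$. Indeed, this is clear if $w'\le w$, and otherwise $Q(w')\le\lceil w'/w\rceil Q(w)\le2w'M_w=\delta$. Thus every $\varphi_I$ satisfies the assumptions of Lemma~\ref{l:search} with $\kappa=\delta$ and window length $w'$.

\begin{lemma}\label{l:split}
Let $h<D$, $\Delta:=\Delta_h$, and $\lambda:=|I|/\Delta$. Let $\tau$ be the number of rounds used by Split$(I,h)$, and let $P$ be its output. Then $\tau\lesssim\Delta T$ always. If $\Delta\ge\delta$, then
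\[
\E\,\tau\lesssim(1+\lambda)\,\delta T\sqrt{\delta/\Delta},\qquad\E|\varphi_I(P)|\lesssim(1+\lambda)\sqrt{\delta\Delta}.
\]
\end{lemma}

\begin{proof}
Write $\e_d,m_d,P_d,\bar Y_d$ for the quantities of stage $d$. Since $\Delta\ge d\ge T^{-1/3}$, we have $Td^{3/2}\Delta^{-1/2}\e_d^2=Td^{5/2}\Delta^{1/2}\ge1$. Hence $m_d^{-1/2}\le\e_d$, and stage $d$ takes $6m_d\le12Td^{3/2}\Delta^{-1/2}$ rounds. Summing over $d\le\Delta$ proves the first claim.

Now let $\Delta\ge\delta$. The number $z:=T\delta^{5/2}\Delta^{1/2}$ is at least $L\ge1$ and at least $\sqrt{\Delta/\delta}$. Therefore
\[
\log^+(|I|/w')\le L+\log^+\lambda+\log(\Delta/\delta)\le(2+\lambda)z,\qquad m_d\e_d^2\ge(d/\delta)^{5/2}z.
\]
Let $d^\star:=(2+\lambda)^{2/5}\delta$. For $d\ge\delta$ we have $\delta\le\e_d$. So, given that stage $d$ is reached, Lemma~\ref{l:search} yields
\begin{equation}\label{e:stage}
\E|\varphi_I(P_d)|\le5\e_d+4\e_d\,(d^\star/d)^{5/2}.
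\end{equation}
At every stage we also have $\E|\bar Y_d-\varphi_I(P_d)|\le m_d^{-1/2}\le\e_d$.

If $d\ge d^\star$, these two bounds give $\E|\bar Y_d|\le10\e_d$. By Markov's inequality, the procedure then continues past stage $d$ with conditional probability at most $1/8$. Consequently, stage $d$ is reached with probability $r_d\le\min\{1,8(d^\star/d)^3\}$. Summing over powers of two,
\[
\E\,\tau\lesssim T\Delta^{-1/2}\sum_dr_d\,d^{3/2}\lesssim T\Delta^{-1/2}(d^\star)^{3/2}\lesssim(1+\lambda)\,\delta T\sqrt{\delta/\Delta}.
\]
If the procedure returns at a stage $d<\Delta$, then $|\varphi_I(P)|\le80\e_d+|\bar Y_d-\varphi_I(P_d)|$. Using \eqref{e:stage} for the last stage, we get
\[
\E|\varphi_I(P)|\le81\sum_dr_d\e_d+4\Delta(2+\lambda)(\delta/\Delta)^{5/2}\lesssim\sqrt{d^\star\Delta}+(1+\lambda)\sqrt{\delta\Delta}\lesssim(1+\lambda)\sqrt{\delta\Delta}.\qedhere
\]
\end{proof}

It is convenient to define the whole infinite tree in advance. Give each node two private streams of i.i.d.\ valuations, one for its index and one for its call to Split. All streams are independent of each other and of the scouting phase. This does not change the law of the posted prices, and it defines $I_v$ and $\ind(v)$ even for nodes that the algorithm never creates. The intervals depend only on the Split streams. We write $|v|$ for the depth of $v$.

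A \emph{flow} is a family of weights $\rho_v\ge0$ with three properties. The weight of the root is at most $1$, the weight of each node is the sum of the weights of its children, and $\rho_v$ is determined by the cuts made at the strict ancestors of $v$.

\begin{lemma}\label{l:flow}
For every flow and every $h\le h^\star$, we have $\E\sum_{|v|=h}\rho_v\,\mu(I_v)\lesssim\Delta_h$.
\end{lemma}

\begin{proof}
Let $s_h$ be the left-hand side divided by $\Delta_h$, so that $s_0\le1$. If $v$ is cut at $P$, both children have size at most $\mu(I_v)/2+|\varphi_{I_v}(P)|$. Apply Lemma~\ref{l:split} given the cuts at depths below $h$, using $\lambda\le2\mu(I_v)/\Delta_h$. For $h<h^\star$ and an absolute constant $c$, this gives
\[
1+s_{h+1}\le(1+s_h)\bigl(1+c\sqrt{\delta/\Delta_h}\bigr).
\]
The claim follows because $\sum_{h<h^\star}\sqrt{\delta/\Delta_h}\le3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
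\emph{Step 1: estimation errors.}
Let $\beta:=\|\hat A_B-A_B\|_\infty+\|\hat A_S-A_S\|_\infty$. The estimate $\hat A_B$ is an empirical survival function, and $\hat A_S$ is an empirical distribution function. By the DKW inequality \cite{Massart}, each error exceeds $z$ with probability at most $2e^{-2T_0z^2}$. Hence $\E\beta\lesssim T^{-1/3}\le\delta$.

For a node $v$ of depth $h$ with interval $[a,b]$, let
\[
u_v:=g(a)+F(b)-F(a)\quad(h<D),\qquad u_v:=g(a)\quad(h\ge D).
\]
For $h\ge1$, let $\xi_v$ be the average of the samples of $v$ minus its conditional mean, given the scouting phase and $I_v$. Set $\xi_v:=0$ at the root. By \eqref{e:dec2}, every other node satisfies
\begin{equation}\label{e:index}
|\ind(v)-u_v-\Delta_h-\xi_v|\le\beta.
\end{equation}
The samples are conditionally i.i.d.\ and lie in $[-1,3]$. So, given the scouting phase and all the Split streams,
\begin{equation}\label{e:moments}
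\E\,\xi_v^2\le4/n_h\le4\Delta_h^2,\qquad\E\,\xi_v^4\lesssim\Delta_h^4.
\end{equation}

\emph{Step 2: optimism.}
Let $v_0,v_1,\dots$ be the path from the root whose intervals contain $p^\star$, going left in case of a tie. By Lemma~\ref{l:var}, $u_{v_h}\ge g^\star$ for $h<D$. For $h\ge D$, the same lemma and the inclusion $I_{v_h}\subset I_{v_{h^\star}}$ give $u_{v_h}\ge g^\star-2\mu(I_{v_{h^\star}})$. Thus $\ind(v_h)\ge g^\star-W$ for all $h$, where
\[
W:=\beta+2\mu(I_{v_{h^\star}})+\sum_{h\ge1}\bigl(|\xi_{v_h}|-\Delta_h\bigr)^+.
\]
The indicator of the path is a flow, so $\E\,\mu(I_{v_{h^\star}})\lesssim\delta$ by Lemma~\ref{l:flow}. Since $(|\xi|-\Delta)^+\le\xi^2/\Delta$, the expectation of the sum is at most
\[
\sum_{h\ge1}\frac4{n_h\Delta_h}\le\sum_{h<D}\frac4{\sqrt{T\Delta_h}}+\sum_{h\ge D}4\Delta_h\lesssim T^{-1/3}.
\]
Hence $\E W\lesssim\delta$. At every selection, one of the nodes $v_h$ is a leaf. By \eqref{e:index}, every selected node $v$ therefore satisfies
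\begin{equation}\label{e:selected}
g^\star-u_v\le W+\beta+\Delta_{|v|}+\xi_v.
\end{equation}
This is also true for the root, because $\Delta_0=1$.

\emph{Step 3: charging the rounds.}
Let $\tau_v$ be the number of rounds needed to create and evaluate the children of $v$. If $|v|<D$, all these rounds post prices $p\in I_v$, and $g(p)\ge u_v-\nu(I_v)$ by Lemma~\ref{l:var}. If $|v|\ge D$, they post the left endpoint of $I_v$, where $g$ equals $u_v$, and $\Delta_{|v|}+\xi_v\le2\delta+(\xi_v-\Delta_D)^+$.

We charge $W+\beta+2\delta$ to each of the $T$ rounds, and we sum the remaining nonnegative terms over \emph{all} nodes. By \eqref{e:selected},
\begin{equation}\label{e:total}
R_T\le T_0+T\,\E[W+\beta+2\delta]+\sum_{h<D}C_h+\sum_{h\ge D}C_h',
\end{equation}
where
\[
C_h:=\E\sum_{|v|=h}\tau_v\bigl(\nu(I_v)+\Delta_h+|\xi_v|\bigr),\qquad C_h':=\E\sum_{|v|=h}\tau_v\,(\xi_v-\Delta_D)^+.
\]
The first two terms of \eqref{e:total} are $\lesssim\delta T$.

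\emph{Step 4: depths $h<D$.}
Down to depth $D$, the weights $\rho_v:=(\nu(I_v)+\Delta_{|v|})/3$ form a flow. The variable $\tau_v$ depends only on the Split streams, so \eqref{e:moments} gives $C_h\le9\,\E\sum_{|v|=h}\rho_v\tau_v$. Evaluating the two children takes at most $4n_{h+1}\lesssim\sqrt{T/\Delta_h}$ rounds. Moreover, $\sqrt{T/\Delta_h}$ is at most $\Delta_hT$ and at most $\delta T\sqrt{\delta/\Delta_h}$. So the bounds on $\tau$ in Lemma~\ref{l:split} also hold for $\tau_v$.

For $h^\star\le h<D$, we obtain $C_h\lesssim\Delta_hT$. For $h<h^\star$, Lemma~\ref{l:flow} gives
\[
C_h\lesssim\delta T\sqrt{\delta/\Delta_h}\;\E\sum_{|v|=h}\rho_v\Bigl(1+\frac{2\mu(I_v)}{\Delta_h}\Bigr)\lesssim\delta T\sqrt{\delta/\Delta_h}.
\]
Both bounds decay geometrically as $h$ moves away from $h^\star$. Hence $\sum_{h<D}C_h\lesssim\delta T$.

\emph{Step 5: depths $h\ge D$.}
There are $1/\Delta_D$ nodes at each such depth, and each has $\tau_v=4\Delta_h^{-2}$. Since $(\xi-\Delta_D)^+\le\xi^4/\Delta_D^3$, \eqref{e:moments} gives $C_h'\lesssim\Delta_h^2/\Delta_D^4$. Hence $\sum_{h\ge D}C_h'\lesssim\Delta_D^{-2}\le T^{2/3}\le\delta T$. Substituting into \eqref{e:total} concludes the proof.
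\end{proof}

Restarting SM with horizons $1,2,4,\dots$ removes its only input. The bound of Theorem~\ref{t:upper} is preserved, because for fixed $w$ it sums geometrically over the restarts.

\begin{corollary}\label{c:upper}
Under realistic feedback and (iv), one algorithm with no input has all of the following guarantees, whatever the distribution of the buyer.
\begin{enumerate}
\item If $S$ has a density bounded by $M\ge2$, then $R_T\lesssim T^{2/3}\log^{1/3}M$.
\item If $Q(w)\le Mw^\alpha$ for all $w$, with $M\ge2$ and $\alpha\in(0,1]$, then $R_T\lesssim T^{2/3}\bigl(\alpha^{-1}\log(MT)\bigr)^{1/3}$.
\item In general, $\limsup_TR_T/T\lesssim\max_x\P[S=x]$. In particular, $R_T=o(T)$ if $S$ has no atoms.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $w=1/(MT)$ in the first case and $w=(MT)^{-1/\alpha}$ in the second. In the third, let $T\to\infty$ and then $w\to0$.
\end{proof}

The reflection $(s,b,p)\mapsto(1-b,1-s,1-p)$ gives an algorithm with the same guarantees when the assumption is made on the buyer instead.

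\subsection{$T^{2/3}\log^{1/3}M$ Lower Bound (iv+bd)}

The first guarantee of Corollary~\ref{c:upper} is optimal for every $M$ and $T$. The full proof is in Appendix~\ref{a:lower}.

\begin{theorem}\label{t:lower}
Let $M\ge2$ and $T\ge1$. Every learner, even one that posts two prices and observes both bits, has
\[
R_T\gtrsim\min\{T,\;T^{2/3}\log^{1/3}M\}
\]
on some distribution satisfying (iv) and (bd). Consequently, under realistic feedback, (iv), and (bd), with either one or two prices,
\[
R_T^\star\asymp\min\{T,\;T^{2/3}\log^{1/3}M\}.
\]
\end{theorem}

\begin{proof}[Proof sketch]
Start from distributions for which $g$ is constant and maximal on a small interval. Divide this interval into $K$ cells, and each cell into about $\sqrt M$ windows. In each cell, move mass of order $1/K$ of both agents into one random window. The two changes nearly cancel in $g$. In one special cell, we also shift the seller's mass to the left inside the window, which raises $g$ there by order $1/K$.

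Only a price inside this window can reveal that the cell is special, and finding the window takes order $K^2\log M$ visits to the cell. A typical cell receives only order $T/K$ visits. So the special cell is missed when $K^3\asymp T/\log M$, at a cost of order $T/K$.
\end{proof}

\section{Correlated Valuations: Weak Budget Balance with One Bit}

Without (iv), a single price leads to linear regret \cite[Theorem 5]{source}, so we now allow two prices. Let $\pi(p,q):=\P[S\le p,\ q\le B]$. For $I=[a,b]$ and $p\in I$, define
\[
\psi_I(p):=\pi(p,b)-\pi(a,p).
\]
This function is nondecreasing, it is $2M$-Lipschitz under (bd), and $\psi_I(b)-\psi_I(a)\le\nu(I)$. It can be queried with one-bit feedback by posting $(p,b)$ and then $(a,p)$.

\begin{lemma}\label{l:local}
If $[a',b']\subset I$ and $a'\le p\le q\le b'$, then $|g(p,q)-g(a')|\le\psi_I(b')-\psi_I(a')+2|I|$.
\end{lemma}

\begin{proof}
Replacing $B-q+p-S$ by $B-S$ changes $g(p,q)$ by at most $|I|$. It remains to consider the valuations that trade under exactly one of $(p,q)$ and $(a',a')$. They satisfy either $a'<S\le p\le q\le B$ or $S\le a'\le B<q$. Those with both $S$ and $B$ in $I$ contribute at most $|I|$. The others have $B>b$ in the first case and $S<a$ in the second. Their probability is at most
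\[
\pi(b',b)-\pi(a',b)+\pi(a,a')-\pi(a,b')=\psi_I(b')-\psi_I(a').\qedhere
\]
\end{proof}

To \emph{probe} a price $p$, draw a uniform $U$ and post $(\min\{p,U\},\max\{p,U\})$. By \eqref{e:dec1}, the observed bit has mean $g(p)$. We also use the bandit algorithm MOSS, whose regret over $n$ rounds with $K$ arms and i.i.d.\ rewards in $[0,1]$ is $\lesssim\sqrt{Kn}$ \cite{MOSS}. In this section,
\[
L:=\log(MT),\qquad\delta:=\max\{T^{-1/4},(L/T)^{1/3}\},\qquad\Delta_h:=4^{-h},\qquad n_h:=\lceil\delta^{-3/2}\Delta_h^{-1/2}\rceil.
\]
The left endpoint of an interval $J$ is denoted by $a_J$.

\begin{algorithm}[ht]
\caption{Refine and Prune (RP), stopped when the $T$ rounds run out}
\textbf{input:} horizon $T$ and density bound $M$; initially, the only kept interval is $[0,1]$\;
\For{$h=1,2,\dots$ as long as $\Delta_h\ge\delta$}{
let $\Delta\gets\Delta_h$ and $m\gets\lceil16L/\Delta^2\rceil$\;
\ForEach(\tcp*[f]{refinement}){kept interval $I=[a,b]$}{
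estimate $\psi_I(a)$ and $\psi_I(b)$ by averages $\hat\psi_a$ and $\hat\psi_b$ of $m$ queries each\;
for each multiple $u$ of $\Delta$ in $[\hat\psi_a+\Delta,\hat\psi_b-\Delta]$, cut $I$ at Search$((\psi_I-u)/2,m,\Delta)$\;
also cut $I$ at the points that divide it into $\lceil|I|/\Delta\rceil$ equal parts\;
}
let $N_h$ be the total number of pieces\tcp*{pruning}
run MOSS on the pieces for $N_hn_h$ rounds, probing $a_J$ to play $J$\;
let the \emph{leader} $J_h$ be the piece played in a uniformly random one of these rounds\;
for each piece $J$, let $\hat g_J$ be the average of $n_h$ new probes of $a_J$\;
keep exactly the pieces $J$ with $\hat g_J\ge\hat g_{J_h}-43\Delta$\;
}
post the left endpoint of the last leader to both agents in all remaining rounds\;
\end{algorithm}

\begin{theorem}\label{t:wbb}
Under (bd) with $M\ge2$, two prices, and one-bit feedback,
\[
R_T(\mathrm{RP})\lesssim T^{3/4}+T^{2/3}\log^{1/3}M.
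\]
For all $M\ge9$ and $T\ge1$, with either one or two bits of feedback,
\[
R_T^\star\asymp\min\{T,\;T^{3/4}+T^{2/3}\log^{1/3}M\}.
\]
\end{theorem}

\begin{proof}
The lower bound combines Theorem~\ref{t:lower} with \cite[Theorem 3]{smooth}. The latter states that, for $T$ above an absolute constant, every learner with two prices and two bits has regret $\gtrsim T^{3/4}$ on some instance with density at most $9$; the instances constructed there are i.i.d. Bounded $T$ is covered by Theorem~\ref{t:lower}.

For the upper bound, note that $\delta T\lesssim T^{3/4}+T^{2/3}\log^{1/3}M$. So it suffices to prove $R_T\lesssim\delta T$. We may assume $\delta\le1/4$, since otherwise any prices will do. We analyze the run in which all phases are completed, as this can only add regret.

\emph{Step 1: refinement.}
Say that an endpoint estimate \emph{fails} if its error exceeds $\Delta$. By Hoeffding's inequality, this has probability at most $2T^{-2}$. If neither estimate fails, all the levels $u$ lie in $[\psi_I(a),\psi_I(b)]$. Say that a search \emph{fails} if its output $P$ has $|\psi_I(P)-u|>16\Delta$. By Lemma~\ref{l:search} with $\kappa=\Delta$ and $w=\Delta/M$, this has probability at most $e^{-m\Delta^2/8}\le T^{-2}$.

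Suppose nothing has failed so far. The levels include all multiples of $\Delta$ in $[\psi_I(a)+2\Delta,\psi_I(b)-2\Delta]$. Hence every number in $[\psi_I(a),\psi_I(b)]$ is within $17\Delta$ of the value of $\psi_I$ at a cut or at an endpoint. By monotonicity, $\psi_I$ increases by at most $34\Delta$ on each piece. Since $|I|\le4\Delta$, Lemma~\ref{l:local} shows that every piece $J$ of phase $h$ satisfies
\begin{equation}\label{e:flat}
|g(p,q)-g(a_J)|\le42\Delta_h\qquad\text{for all }p\le q\text{ in }J.
\end{equation}
Moreover, $I$ is cut into at most $k_h(I):=2+(\nu(I)+|I|)/\Delta_h$ pieces, using $\lesssim k_h(I)L/\Delta_h^2$ rounds. Thus $N_h\le2N_{h-1}+3/\Delta_h$ with $N_0=1$, and $N_h\le6/\Delta_h$ by induction.

In particular, $\lesssim1/\delta\le T$ estimates and searches are made up to the first failure. So failures contribute $\lesssim1$ to the regret. From now on, every quantity of phase $h$ is implicitly multiplied by the indicator that nothing has failed up to the end of the refinement in phase $h$. This indicator is determined before the pruning of phase $h$.

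\emph{Step 2: pruning loses little.}
Let $g_h$ be the maximum of $g$ on the pieces kept in phase $h$, with $g_0=g^\star$. Let $\xi_J:=\hat g_J-g(a_J)$. Given the pieces and the leader, $\E\,\xi_J^2\le1/(4n_h)\le\Delta_h^2$.

Choose a piece $J^\star$ of phase $h$ on which $g$ attains $g_{h-1}$. By \eqref{e:flat}, $g(a_{J^\star})\ge g_{h-1}-42\Delta_h$. If $J^\star$ is kept, then $g_h=g_{h-1}$. Otherwise, since the leader is always kept,
\[
g_h\ge g(a_{J_h})\ge g_{h-1}+\Delta_h-\zeta,\qquad\zeta:=|\xi_{J^\star}|+|\xi_{J_h}|.
\]
In both cases $g_{h-1}-g_h\le(\zeta-\Delta_h)^+\le\zeta^2/\Delta_h$. Therefore, in every phase,
\[
\E[g^\star-g_h]\le\sum_{j\le h}\frac1{n_j\Delta_j}\le\delta^{3/2}\sum_{j\le h}\Delta_j^{-1/2}\lesssim\delta.
\]
The guarantee of MOSS gives $\E[g(a_{J^\star})-g(a_{J_h})]\lesssim n_h^{-1/2}\le\Delta_h$. Altogether,
\begin{equation}\label{e:leader}
\E\,\Gamma(a_{J_h})\lesssim\Delta_h.
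\end{equation}

\emph{Step 3: total regret.}
The probes take $\sum_h2N_hn_h\lesssim\delta^{-3/2}\sum_h\Delta_h^{-3/2}\lesssim\delta^{-3}\le\delta T$ rounds. By \eqref{e:leader}, posting the last leader costs $\lesssim\delta T$. The first refinement takes $\lesssim L\le\delta T$ rounds.

Now consider a piece $J$ kept in phase $h$. Its refinement in phase $h+1$ posts only prices in $J$. By \eqref{e:flat} and the pruning rule, each of these rounds has regret at most
\[
\Gamma(a_{J_h})+85\Delta_h+|\xi_J|+|\xi_{J_h}|.
\]
The numbers $k_{h+1}(J)$ are determined before the pruning of phase $h$, and their sum over all the pieces is at most $24/\Delta_h$. By \eqref{e:leader}, the refinement in phase $h+1$ therefore has expected regret
\[
\lesssim\frac L{\Delta_h^2}\cdot\frac1{\Delta_h}\cdot\Delta_h=\frac L{\Delta_h^2}.
\]
The sum over all phases is $\lesssim L/\delta^2\le\delta T$.
\end{proof}

In particular, running RP with the parameter $M=\exp(T^{1/4})$ gives regret $O(T^{3/4})$ for all densities below this value.

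\section{Conclusions}

We determined how the minimax regret of repeated bilateral trade depends jointly on the horizon and on the density bound. For independent valuations, the optimal rate requires no knowledge of the density bound and no assumption on one of the two agents.

We do not settle the case of independent valuations with two prices and only one bit. There, Theorems~\ref{t:lower} and~\ref{t:wbb} match when $\log M\ge T^{1/4}$ but leave a gap for smaller $M$. The methods of \cite{CJLZ25} suggest that the exponent is $2/3$ in that range, and the exact logarithmic factors remain to be found. It would also be interesting to know the optimal dependence on $M$ against a smoothed adversary.

\appendix

\section{Missing Details of Section~\ref{s:lemmas}}
\label{a:lemmas}

\begin{proof}[Proof of Lemma~\ref{l:var}]
A pair that trades at $y$ but not at $x$ has $x<S\le y$. A pair that trades at $x$ but not at $y$ has $x\le B<y$. Every trade has a gain in $[0,1]$.
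\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:search}]
The weights are positive, so every $X_t$ lies in $(a,b)$. Since $X_t$ is a median, $\int f_{t+1}=\int f_t=|I|$.

Cover $I$ from left to right by closed subintervals of length $\min\{w,|I|\}$, where the last two may overlap. Let $V$ be the first one at whose right endpoint $\varphi\ge0$. Then $\varphi\le0$ at its left endpoint, and so $|\varphi|\le\kappa$ on $V$. Let $s_t$ be the average of $\sgn(X_t-x)$ over $x\in V$. By Jensen's inequality and the bound $\log(1+z)\ge z-z^2$ for $|z|\le1/2$,
\[
\log^+\frac{|I|}w=\log\frac{|I|}{|V|}\ge\frac1{|V|}\int_V\log f_{m+1}(x)\dif x\ge\eta\sum_{t\le m}Y_ts_t-\eta^2m.
\]
If $X_t\notin V$, then $\varphi(X_t)s_t=|\varphi(X_t)|$. If $X_t\in V$, then $\varphi(X_t)s_t\ge-\kappa\ge|\varphi(X_t)|-2\kappa$. Hence
\[
\frac1m\sum_{t\le m}|\varphi(X_t)|\le2\kappa+\eta+\frac{\log^+(|I|/w)}{\eta m}+\frac\Xi2,\qquad\Xi:=\frac2m\sum_{t\le m}\bigl(\varphi(X_t)-Y_t\bigr)s_t.
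\]
By monotonicity, at least half of the $X_t$ satisfy $|\varphi(X_t)|\ge|\varphi(P)|$. So $|\varphi(P)|$ is at most twice the left-hand side. Finally, the summands in $\Xi$ are martingale differences with conditional range at most $2$, and the tail bound is the Azuma--Hoeffding inequality.
\end{proof}

\section{Proof of the Lower Bound (Theorem~\ref{t:lower})}
\label{a:lower}

Set
\[
N:=\bigl\lfloor\sqrt{M/2}\bigr\rfloor,\quad\Lambda:=\log(eN),\quad K:=\max\bigl\{32,\lceil(T/\Lambda)^{1/3}\rceil\bigr\},\quad r:=10^{-3},\quad\gamma:=\frac r{8K}.
\]
Since $\Lambda\gtrsim\log M$, it suffices to prove a lower bound of order $\gamma T$. We average over finitely many instances, so we may assume that the learner is deterministic.

\paragraph{Step 1: a flat instance.}
Let $J:=[\frac12,\frac12+r)$ and $G_0(p):=1-p$. Let $F_0$ be the continuous distribution function that equals $p$ on $[0,\frac12]$, is affine on $[\frac12+r,1]$ with $F_0(1)=1$, and satisfies
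\[
F_0(p)=\frac1{12(1-p)^2}+\frac{1-p}3\qquad\text{on }J.
\]
Its density lies in $[1,1.01]$ on $J$, and hence in $[0,1]$ elsewhere. Denote the functions in \eqref{e:dec2} for this instance by $g_0$, $A_B^0$, and $A_S^0$. Then $A_B^0(p)=(1-p)^2/2$, and on $J$ we have
\[
A_S^0(p)=\frac1{12(1-p)}-\frac{(1-p)^2}6,\qquad g_0(p)=\frac18.
\]
To the left of $J$, $g_0(p)=p(1-p)/2\le1/8$. To the right of $J$, $g_0'=F_0'A_B^0-A_S^0\le0$, because $A_B^0\le1/8\le A_S^0$. Thus $g_0\le1/8$ everywhere.

\paragraph{Step 2: the perturbations.}
Divide $J$ into $K$ equal half-open cells $J_1,\dots,J_K$. Divide each $J_j$ into $N$ equal half-open windows $V_{j,1},\dots,V_{j,N}$. For $x\in\{1,\dots,N\}^K$, define
\[
\sigma_j(p):=\frac{|V_{j,x_j}\cap[0,p]|}{|V_{j,x_j}|}-\frac{|J_j\cap[0,p]|}{|J_j|},\qquad\chi_j(p):=\frac{\operatorname{dist}(p,\mathbb R\setminus V_{j,x_j})}{|V_{j,x_j}|}.
\]
The function $\sigma_j$ vanishes outside $J_j$, and $|\sigma_j|\le1$. The function $\chi_j$ vanishes outside $V_{j,x_j}$ and attains its maximum $1/2$ at the center of this window. Let $\sigma:=\sum_j\sigma_j$ and $\chi_0:=0$. For $i\in\{0,\dots,K\}$, the instance $(x,i)$ has independent valuations with
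\[
F:=F_0+\gamma(\sigma+\chi_i),\qquad G:=G_0-\gamma\sigma.
\]
On $J$, the seller's density lies in $[7/8,\,1.01+N/4]$ and the buyer's density lies in $[7/8,\,1+N/8]$. So these are valid distributions, with joint density at most $2N^2\le M$.

By \eqref{e:dec2},
\[
g(p)-g_0(p)=\gamma\chi_iA_B^0+\gamma\sigma\,(A_B^0-A_S^0)-\gamma F(p)\int_p^1\sigma+\gamma G(p)\int_0^p(\sigma+\chi_i).
\]
On $J$ we have $|A_B^0-A_S^0|\le2r$ and $A_B^0\ge0.12$. The last three terms therefore add up to at most $5r\gamma=0.005\gamma$ in absolute value. For $i\ge1$, it follows that $g\ge1/8+0.055\gamma$ at the center of $V_{i,x_i}$, while $g\le1/8+0.005\gamma$ outside $J_i$. Recall that $g(p,q)\le g(p)$. Hence, in the instance $(x,i)$,
\begin{equation}\label{e:gap}
\text{every round whose seller's price lies outside $J_i$ has regret at least $\gamma/20$.}
\end{equation}

The two feedback bits are independent. For prices in $J$, their means lie in $[0.4,0.6]$. For such means $y$ and $y'$, the divergence between the Bernoulli laws is at most $5(y-y')^2$.

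\paragraph{Step 3: a rarely visited cell.}
Let $x$ be uniformly random, and let $\P_i$ be the joint law of $x$ and the transcript under the instance $(x,i)$. A \emph{visit} to a cell is a round in which at least one of the two prices lies in it. There are at most $2T$ visits in total. So we can fix $i\ge1$ such that $J_i$ receives at most $2T/K$ visits in expectation under $\P_0$. Put
\[
n:=\frac{16T}K\le\frac T2,\qquad k:=\frac1{16\gamma^2},\qquad\text{and note that}\qquad n\gamma^2=\frac{Tr^2}{4K^3}\le\frac\Lambda{4\cdot10^6}.
\]
A \emph{hit} is one of the first $\lfloor n\rfloor$ visits to $J_i$ in which the seller's price lies in $V_{i,x_i}$. Let $\mathcal V$ be the event that $J_i$ receives more than $n$ visits, and let $\mathcal H$ be the event that there are more than $k$ hits. By Markov's inequality, $\P_0[\mathcal V]\le1/8$.

\paragraph{Step 4: the window is rarely found.}
We claim that $\P_0[\mathcal H]\le1/8$. If $n\le k$, then $\mathcal H$ is empty. Otherwise $1<n/k\le4\cdot10^{-6}\Lambda$, and so $\Lambda>10^5$.

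Let $\Q$ be defined like $\P_0$, but with $\sigma_i$ omitted from both $F$ and $G$. Under $\Q$, the transcript is independent of $x_i$. The expected number of hits is thus at most $n/N$, and
\[
\Q[\mathcal H]\le\frac n{Nk}\le\frac\Lambda N=e\Lambda e^{-\Lambda}\le e^{-\Lambda/2}.
\]
Stop the transcript as soon as $\lfloor n\rfloor$ visits to $J_i$ have been completed. The event $\mathcal H$ is determined by $x$ and the stopped transcript. The feedback laws under $\P_0$ and $\Q$ differ only on visits to $J_i$, each of which contributes at most $10\gamma^2$ to the divergence. By the chain rule, the stopped laws satisfy $\KL(\P_0\|\Q)\le10n\gamma^2\le\Lambda/100$. The data-processing inequality now gives
\[
\P_0[\mathcal H]\le\frac{\KL(\P_0\|\Q)+\log2}{\log(1/\Q[\mathcal H])}\le\frac{\Lambda/100+1}{\Lambda/2}\le\frac18.
\]

\paragraph{Step 5: the special cell is missed.}
This time, stop the transcript at the first round whose prices make $\mathcal V\cup\mathcal H$ occur, before the feedback of that round is revealed. The feedback laws under $\P_0$ and $\P_i$ differ only when the seller's price lies in $V_{i,x_i}$. The stopped transcript contains the feedback of at most $k$ such rounds. Hence the stopped laws satisfy
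\[
\KL(\P_0\|\P_i)\le5k(\gamma/2)^2=\frac5{64}.
\]
By Pinsker's inequality, their total variation distance is at most $1/4$. Therefore
\[
\P_i[\mathcal V]\le\P_i[\mathcal V\cup\mathcal H]\le\P_0[\mathcal V\cup\mathcal H]+\frac14\le\frac12.
\]
Outside $\mathcal V$, at least $T/2$ rounds do not visit $J_i$. By \eqref{e:gap}, the regret on the instance $(x,i)$, averaged over $x$, is at least
\[
\frac12\cdot\frac T2\cdot\frac\gamma{20}=\frac{\gamma T}{80}\gtrsim\min\{T,\;T^{2/3}\log^{1/3}M\}.
\]
This proves the lower bound. The matching upper bound follows from Corollary~\ref{c:upper} and $R_T\le T$. \qed

\end{document}
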